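\documentclass[12pt]{article}
\title{Burgers turbulence with general L\'evy initial velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\Res}{\operatorname*{Res}}

\begin{document}
\maketitle

\begin{abstract}
We compute the finite-dimensional distributions, at a fixed time, of the entropy solution of the inviscid Burgers equation whose initial velocity on the half-line is an arbitrary L\'evy process with finite mean. The answer is an iterated Cauchy integral, with a kernel obtained from the characteristic exponent by conformal welding. This removes the assumption of no positive jumps under which Carraro--Duchon and Bertoin solved the problem.
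\end{abstract}

\section{Introduction}

The inviscid Burgers equation with L\'evy initial velocity is
\begin{align}\label{eq:burgers}
\partial_t u+\partial_x(u^2/2)=0,\qquad
u(x,0)=\begin{cases}X_x,& x\ge 0,\\ 0,&x<0,\end{cases}
\end{align}
where $X$ is a L\'evy process started from $0$. We assume that $\E|X_1|<\infty$, and fix a time $t>0$ with $1+t\,\E X_1>0$. Set
\begin{align*}
Y_y=y+tX_y,\qquad Z(y)=\int_0^y Y_s\,ds,\qquad \E e^{i\xi Y_y}=e^{-y\Psi(\xi)}.
\end{align*}
Since $Y_y\to\infty$, the function $y\mapsto Z(y)-xy$ has a largest minimizer $a(x)$ on $[0,\infty)$ for every $x\in\R$. By the Hopf--Lax formula, the entropy solution of \eqref{eq:burgers} is
\begin{align}\label{eq:hopf}
u(x,t)=\frac{x-a(x)}{t},\qquad x\ge 0.
\end{align}
The function $a$ is called the inverse Lagrangian map, and its jumps are the shocks.

The study of \eqref{eq:burgers} with Brownian $X$ goes back to Sinai \cite{Sinai} and to She, Aurell and Frisch \cite{SAF}. Carraro and Duchon \cite{CD} discovered that the model is solvable when $X$ has no positive jumps, and Bertoin \cite{Ber98} proved this for the entropy solution. In that case $a(x)-a(0)$, $x\ge0$, is a subordinator independent of $a(0)$, and
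\begin{align}\label{eq:bertoin}
\E e^{-q(a(x)-a(0))}=e^{-x\Phi(q)}.
\end{align}
Here $\Phi$ is the inverse of $\psi(\lambda)=\log \E e^{\lambda Y_1}$, $\lambda\ge0$. A positive jump of $X$ opens a rarefaction wave, and this description breaks down; see the conclusion of \cite{Ber98} and the introduction of \cite{Simon}.

We determine the law of $a$ with no restriction on the signs of the jumps and no regularity assumption on the L\'evy measure. Write $\zeta=\xi+i\eta$, and let $\CC_+$ and $\CC_-$ be the open upper and lower half-planes. For $q>0$ consider the linear equation
\begin{align}\label{eq:beltrami}
\partial_\xi F+i\,\partial_\eta F=0\ \text{ in }\CC_-,\qquad
\partial_\xi F+i\,(q+\Psi(\xi))\,\partial_\eta F=0\ \text{ in }\CC_+.
\end{align}
By a solution we mean a locally Lipschitz function that satisfies \eqref{eq:beltrami} almost everywhere. Exactly one solution $F_q$ is a homeomorphism of $\CC$ with $F_q(\xi)=i\xi+o(\xi)$ as $\xi\to0$ in $\R$. It is $C^1$ on $\overline{\CC_-}$, and the limit $1/F_0:=\lim_{q\downarrow0}1/F_q$ exists on $\overline{\CC_-}\setminus\{0\}$. (See Proposition \ref{prop:F} below.) For a function $k$ on $\R\setminus\{0\}$ and $\zeta\in\CC_-$ we set
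\begin{align}\label{eq:cauchy}
\cC_q[k](\zeta)=\lim_{r\to\infty}\frac{1}{2\pi i}\int_{\R-i0}\frac{k(\xi)\,d\xi}{\big(F_q(\zeta)-F_q(\xi)\big)\big(1-F_q(\xi)/r\big)^{3}}.
\end{align}
The contour passes below the origin, in the sense that
\[
\int_{\R-i0}\ell(\xi)\,d\xi=\operatorname{p.v.}\!\int_\R \ell(\xi)\,d\xi+i\pi\lim_{\xi\to0}\xi \ell(\xi).
\]

\begin{theorem}\label{thm:main}
Let $x_1<\dots<x_n$ and $s_1,\dots,s_n>0$, and put $q_j=s_j+\dots+s_n$. Starting from $K_n=1/F_0$, define $W_n,K_{n-1},W_{n-1},\dots,K_1,W_1$ by
\begin{align}
W_j&=F_{q_j}'\;\cC_{q_j}\big[(q_j+\Psi)K_j\big],\label{eq:recW}\\
K_{j-1}&=\cC_{q_j}\bigg[e^{-i(x_j-x_{j-1})\xi}\,\frac{F_{q_j}'W_j}{q_j+\Psi}\bigg].\label{eq:recK}
\end{align}
All the integrals and limits exist. Each of these functions extends continuously from $\CC_-$ to $\R\setminus\{0\}$, and its boundary values are used in the next step. The function
\begin{align*}
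G(v)=\E\exp\Big(-\sum_{j=1}^n s_j\,a(x_j-v)\Big),\qquad v\in\R,
\end{align*}
is the left-continuous distribution function with
\begin{align}\label{eq:main}
\int_\R e^{-i\xi v}\,dG(v)=e^{-i\xi x_1}\,\frac{i\xi\,W_1(\xi)}{q_1+\Psi(\xi)},\qquad \xi\in\R\setminus\{0\}.
\end{align}
\end{theorem}

Fourier inversion of \eqref{eq:main} gives $G(0)$, the joint Laplace transform of the variables $a(x_1),\dots,a(x_n)$. By \eqref{eq:hopf}, this determines the law of the process $u(x,t)$, $x\ge0$. For $n=1$ there is a single Cauchy integral:
\begin{align*}
-\int_\R e^{i\xi x}\,d_x\E e^{-qa(x)}=\frac{i\xi}{q+\Psi(\xi)}\,\Big(F_q'\;\cC_q\Big[\frac{q+\Psi}{F_0}\Big]\Big)(\xi-i0).
\end{align*}
The factor containing $r$ in \eqref{eq:cauchy} is a summation method. Without it the integral fails to converge absolutely already for Brownian data.

The map $F_q$ is a conformal welding. It attaches $\CC_-$ to the region above the curve $\phi_q(\R)$ by identifying $\xi$ with
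\begin{align}\label{eq:phi}
\phi_q(\xi)=\int_0^\xi\big(q+\Psi(\xi')\big)\,d\xi'.
\end{align}
Like the Wiener--Hopf factors of $Y$, it is the solution of a deterministic problem of complex analysis whose only datum is $q+\Psi$. We do not claim that it is elementary in general. We also do not treat data with infinite mean, or data that are random on both half-lines.

The solution \eqref{eq:bertoin} has been developed in several directions. Menon and Pego \cite{MP} classified its scaling limits, and Valageas \cite{Valageas} computed many statistics for two-sided Brownian data. Kinetic equations for Markov initial data were derived by Chabanol and Duchon \cite{ChD} and by Menon and Srinivasan \cite{MS}. Kaspar and Rezakhanlou \cite{KR} justified them for monotone pure-jump data. These works allow initial jumps only in the direction that produces shocks. For stable data with positive jumps, Janicki and Woyczynski \cite{JW} made a conjecture on the dimension of the set of particles that have not collided, and Simon \cite{Simon} disproved it. We know of no published formula for the law of the solution for general L\'evy data.

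As in \cite{Sinai} and \cite{Simon}, the difficulty lies in the first passage problem for the integrated process $Z$. Exact results on that problem were obtained by McKean \cite{McKean} for Brownian motion and by Profeta and Simon \cite{PS} for stable processes; see also the survey \cite{AS}. Our argument has two parts. First, a Bessel transform of $Z$ reflected at its minimum solves the second equation in \eqref{eq:beltrami}. Splitting the path at a first passage time then gives a boundary value problem with shift. We solve it by conformal gluing, a classical method for such problems \cite{Litvinchuk} which is familiar in probability from random walks in the quarter plane \cite{FIM}. Second, an elementary inequality for minimizers controls the solution at infinity and so excludes the solutions of the homogeneous problem.

The formulas simplify when all jumps have the same sign. Put $f_q(\lambda)=F_q(-i\lambda)$ for $\lambda>0$ and $q\ge0$.

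\begin{proposition}\label{prop:onesided}
Let $q>0$.
\begin{enumerate}[(a)]
\item Suppose that $X$ has no negative jumps and that $Y$ is not a subordinator. Continue $\Psi$ holomorphically to $\CC_+$. Let $D_q$ be the union of the open fourth quadrant and of the forward trajectories of $\dot\zeta=i/(q+\Psi(\zeta))$ started in $(0,\infty)$. Then $F_q$ agrees in the fourth quadrant with a conformal map of $D_q$ onto $\CC_+$, and $F_q(-\bar\zeta)=\overline{F_q(\zeta)}$.
\item Suppose that $X$ has no positive jumps. Then for $x\ge0$,
\begin{align}\label{eq:a0}
\E e^{-qa(x)}=e^{-x\Phi(q)}\,\frac{f_q'(\Phi(q))}{\psi'(\Phi(q))}\,\lim_{\lambda\to\infty}\frac{\psi(\lambda)}{f_0(\lambda)f_q'(\lambda)}.
\end{align}
\end{enumerate}
\end{proposition}

Part (a) replaces the welding by an ordinary Riemann map. Part (b) complements \eqref{eq:bertoin} with the law of $a(0)$. Both are proved in Section \ref{sec:onesided}, where we also evaluate \eqref{eq:a0} for Brownian data.

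\section{Preliminaries}\label{sec:prelim}

We refer to \cite{BerBook, Sato} for the standard facts about L\'evy processes. The letter $C$ denotes constants that may change from line to line. Since $Y$ has finite mean, $\Psi$ is $C^1$ and
\begin{align}\label{eq:levybounds}
|\Psi(\xi)|\le C(1+|\xi|)^2,\quad |\Psi'(\xi)|\le C(1+|\xi|),\quad \E\sup_{s\le y}|Y_s|\le C(1+y).
\end{align}

Let $\PP_v$ be the law of $v+Y$, so that $\PP=\PP_0$. We regard $Z$ and $a$ as functionals of the path. Thus $a(\cdot)$ under $\PP_v$ has the law of $a(\cdot-v)$ under $\PP$. The function $a$ is nondecreasing and right-continuous, and $Y_{a(x)}\ge x$. It vanishes for $x<\inf_{y>0}Z(y)/y$, and tends to infinity with $x$.

Let $\tau=\inf\{y>0:Z(y)<0\}$. If $Y_0<0$ then $\tau=0$. On $\{\tau<\infty\}$ we have $Z(\tau)=0$ and $Y_\tau\le0$. For $q>0$ and bounded measurable $k$ define
\begin{align*}
U_qk(v)=\E_v\int_0^\infty e^{-qy}k(Y_y)\,dy,\qquad H_qk(v)=\E_v\big[e^{-q\tau}k(Y_\tau);\tau<\infty\big].
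\end{align*}
Let $\ee_q$ be an independent exponential variable of rate $q$, with $\ee_0=\infty$. Under $\PP$ set $M_q=\sup_{0<y<\ee_q}(-Z(y)/y)\in[0,\infty)$. Then $M_q\to M_0$ in law as $q\downarrow0$. For $q>0$ we have $\E M_q<\infty$ by \eqref{eq:levybounds}, and
\begin{align}\label{eq:M}
\E_ve^{-q\tau}=\PP(M_q>v),\qquad \PP_v(\tau=\infty)=\PP(M_0\le v).
\end{align}

For integrable $k$ we write $\hat k(\xi)=\int e^{-i\xi v}k(v)\,dv$. For $k$ of bounded variation we write $\hat k(\xi)=(i\xi)^{-1}\int e^{-i\xi v}\,dk(v)$, $\xi\ne0$. The two definitions agree when both apply. If $k$ vanishes on $(-\infty,0)$, they extend $\hat k$ holomorphically to $\CC_-$.

Fix $q>0$, and extend \eqref{eq:phi} to $\overline{\CC_+}$ by $\phi_q(\xi+i\eta)=\phi_q(\xi)+i\eta$. Since $\Re(q+\Psi)\ge q$, this is a proper $C^1$ diffeomorphism of $\overline{\CC_+}$ onto the closed region above the curve $\phi_q(\R)$. We call a function \emph{$q$-holomorphic} if it is continuous on $\overline{\CC_+}$ and is a holomorphic function of $\phi_q$ in $\CC_+$. The latter property is equivalent to the second equation in \eqref{eq:beltrami}. Let $\cB_q$ be the space of restrictions to $\R$ of bounded $q$-holomorphic functions.

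The function $1-i\phi_q$ omits $(-\infty,0]$, because $\Re\phi_q$ vanishes only when $\xi=0$. Hence $\rho=(1-i\phi_q)^{1/4}$ is $q$-holomorphic, $|\arg\rho|<\pi/4$, and $|\rho|^4$ is comparable to $1+|\phi_q|$. Let $A$ be $q$-holomorphic and bounded by a polynomial in $|\phi_q|$. The maximum principle for $Ae^{-\varepsilon\rho}$ gives the Phragm\'en--Lindel\"of bound
\begin{align}\label{eq:PL}
\sup_{\overline{\CC_+}}|A|=\sup_{\R}|A|.
\end{align}
In particular, $\cB_q$ is closed under uniform limits. Also, if $A$ is bounded and tends to $0$ at infinity along $\R$, then it does so in all of $\overline{\CC_+}$. To see this, apply \eqref{eq:PL} to $A\rho/(\rho+L)$ with $L$ large.

Equation \eqref{eq:beltrami} is the Beltrami equation $\partial_{\bar\zeta}F=\mu\,\partial_\zeta F$, with $\mu=0$ in $\CC_-$ and $\mu=(q+\Psi-1)/(q+\Psi+1)$ in $\CC_+$. On every disc $|\mu|$ is bounded away from $1$. The measurable Riemann mapping theorem and Stoilow's factorization theorem \cite[Chapter 5]{AIM} therefore give two facts.
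\begin{enumerate}[(S1)]
\item For each disc there is an orientation-preserving homeomorphism such that every solution on an open subset of the disc is a holomorphic function of this homeomorphism.
\item If $F$ is a homeomorphic solution on $\CC$ and $P$ is a solution on an open set, then $P\circ F^{-1}$ is holomorphic.
\end{enumerate}
We also use Koebe's distortion and one-quarter theorems \cite{Pom}. Let $F$ be univalent in the disc $|\zeta-\zeta_0|<R$, and let $\Delta$ be the concentric disc of radius $R/2$. Then $|F'|\ge\frac4{27}|F'(\zeta_0)|$ on $\Delta$, and $F(\Delta)$ contains the disc of radius $R|F'(\zeta_0)|/8$ about $F(\zeta_0)$.

Finally, let $J_0$ be the Bessel function of order $0$. For $\eta,z\ge0$ set
\[
J(\eta,z)=J_0(2\sqrt{\eta z})=\sum_{k\ge0}\frac{(-\eta z)^k}{k!^2}.
\]
The series and the classical bound $|J_0|\le1$ on $\R$ give
\begin{align}\label{eq:bessel}
\partial_z\partial_\eta J=-J,\qquad \partial_\eta J(\eta,0)=0,\qquad |J|\le1,\qquad |\partial_\eta J|\le z.
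\end{align}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We use the following two statements. Their proofs are in Section \ref{sec:welding} and do not depend on the rest of this section.

\begin{lemma}\label{lem:key}
Let $q>0$, and let $k$ be bounded and measurable with $H_qU_q|k|$ integrable. Then the Fourier transform of $H_qU_qk$ belongs to $\cB_q$. If $\int(1+|v|)|k(v)|\,dv<\infty$, then its $q$-holomorphic extension is $C^1$ on $\overline{\CC_+}$.
\end{lemma}

\begin{proposition}\label{prop:F}
For $q>0$ the normalized homeomorphic solution $F_q$ of \eqref{eq:beltrami} exists and is unique. It is $C^1$ on each closed half-plane, and
\begin{align}\label{eq:Fformula}
\frac{1}{F_q(\zeta)}=\frac{\E e^{-i\zeta M_q}}{i\zeta},\qquad \zeta\in\overline{\CC_-}\setminus\{0\}.
\end{align}
Consequently $1/F_0$ exists and is given by \eqref{eq:Fformula} with $q=0$.
\end{proposition}

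Fix $q>0$ and write $F=F_q$. From \eqref{eq:Fformula}, its derivative, and $\E M_q<\infty$, we get
\begin{align}\label{eq:Fbounds}
|F(\zeta)|\ge|\zeta|,\qquad |F'(\zeta)|\le C\,\frac{|F(\zeta)|^2}{|\zeta|},\qquad \zeta\in\overline{\CC_-},\ |\zeta|\ge1.
\end{align}
The function $f_q(\lambda)=\lambda/\E e^{-\lambda M_q}$ is an increasing bijection of $(0,\infty)$, and $f_q'(\lambda)\ge f_q(\lambda)/\lambda\ge1$. Let $\Delta_R$ be the disc $|\zeta+iR|<R/2$, and let $r=f_q(R)$. Koebe's theorems give
\begin{align}\label{eq:koebe}
|F'|\ge\tfrac{4}{27}\ \text{ on }\Delta_R,\qquad F(\Delta_R)\supset\{|w-r|<r/8\}.
\end{align}

The next lemma shows that $\cC_q$ separates the two sides of the welding.

\begin{lemma}\label{lem:cauchy}
\begin{enumerate}[(a)]
\item If $b\in\cB_q$, then $\cC_q[F'b]=\cC_q[(q+\Psi)b]=0$.
\item Let $V$ be holomorphic in $\CC_-$, with $\zeta V(\zeta)$ continuous on $\overline{\CC_-}$ and $|V|\le C|F|^2$ for $|\zeta|\ge1$. If $\sup_{\Delta_R}|V/F'|\to0$ as $R\to\infty$, then $\cC_q[V]=V/F'$.
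\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\zeta_0\in\CC_-$ and $r=f_q(R)>2|F(\zeta_0)|$, and set
\begin{align*}
\kappa_r(w)=\frac{1}{(F(\zeta_0)-w)(1-w/r)^3}.
\end{align*}
Both poles of $\kappa_r$ lie in the open set $F(\CC_-)$.

(a) Extend $b$ to $\overline{\CC_+}$. The function $A=b\,\kappa_r(F)$ is $q$-holomorphic, and $|A|\le C(1+|F|)^{-4}$. On $\R$, \eqref{eq:Fbounds} and \eqref{eq:levybounds} give
\[
|A|\le C(1+|\xi|)^{-4}\le C(1+|\phi_q|)^{-4/3}.
\]
By \eqref{eq:PL} applied to $A\rho^{16/3}$, the bound in terms of $\phi_q$ holds in all of $\overline{\CC_+}$.

Let $\Theta$ be either $F$ or $\phi_q$. In both cases $\Theta$ is injective, proper and $C^1$ on $\overline{\CC_+}$. Moreover, $A$ is a holomorphic function of $\Theta$ in $\CC_+$, and $|A|\le C(1+|\Theta|)^{-4/3}$. The function $A\Theta'$ is integrable on $\R$, by \eqref{eq:Fbounds} and \eqref{eq:levybounds}. Take $\chi\in C_c^\infty(\CC)$ equal to $1$ near $0$. Apply Stokes' formula in $\{\eta>\varepsilon\}$ and let $\varepsilon\downarrow0$. This gives
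\begin{align*}
\int_\R \chi(\Theta/L)\,A\,d\Theta=\iint_{\Theta(\CC_+)}A(\Theta^{-1}(w))\,\partial_{\bar w}\big(\chi(w/L)\big)\,d\bar w\wedge dw=O(L^{-1/3}).
\end{align*}
Letting $L\to\infty$, we get $\int_\R A\Theta'\,d\xi=0$. This proves (a).

(b) The function $V\kappa_r(F)$ is $O(|\zeta|^{-2})$ at infinity in $\overline{\CC_-}$, so we can close the contour there. The poles are $\zeta_0$ and $-iR$. Computing the second residue in the variable $w=F(\zeta)$, we find
\begin{align}\label{eq:residue}
\frac1{2\pi i}\int_{\R-i0}V\kappa_r(F)\,d\xi=\frac{(V/F')(\zeta_0)}{(1-F(\zeta_0)/r)^3}-\Res_{w=r}\,(V/F')(F^{-1}(w))\,\kappa_r(w).
\end{align}
On the circle $|w-r|=r/10$ we have $\kappa_r=O(1/r)$. By \eqref{eq:koebe}, the last residue is therefore at most a constant times $\sup_{\Delta_R}|V/F'|$. Now let $R\to\infty$.
\end{proof}

We turn to the inverse Lagrangian map. Let $z_1,\dots,z_m\ge0$, and let $s_1,\dots,s_m$ be positive numbers with sum $q$. Set
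\begin{align}\label{eq:gh}
S=\sum_{k=1}^m s_k\,a(z_k),\qquad g(v)=\E_ve^{-S},\qquad h(v)=\E_v\big[e^{-S};\tau=\infty\big].
\end{align}
By the properties of $a$ and by \eqref{eq:M}, both $g$ and $h$ are nondecreasing, with limits $0$ and $1$. The function $g$ is left-continuous, and $h$ vanishes on $(-\infty,0)$.

\begin{lemma}\label{lem:gh}
\begin{enumerate}[(a)]
\item There is a holomorphic function $W$ on $\CC_-$ such that $\zeta W(\zeta)$ is continuous on $\overline{\CC_-}$, $W=(q+\Psi)\hat g$ on $\R\setminus\{0\}$, and
\begin{align}\label{eq:Wbounds}
|W(\zeta)|\le \frac{q}{|\Im\zeta|},\qquad |\zeta W(\zeta)|\le C(1+|\zeta|)^3.
\end{align}
\item We have $\hat g-\hat h\in\cB_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\delta\ge0$ let $I_\delta(x)=\min_{y\ge\delta}(Z(y)-xy)$, and let $a_\delta(x)$ be the largest minimizer. Then $a_\delta\ge a$, with equality where $a\ge\delta$. We also have $a_\delta(x)\to a(x)$ as $\delta\downarrow0$: if $a(x)=0$, this holds because $0$ is then the only minimizer. By the Markov property,
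\begin{align*}
T_\delta g(v):=e^{-q\delta}\,\E_vg(Y_\delta)=\E_v\exp\Big(-\sum_k s_k\,a_\delta(z_k)\Big).
\end{align*}
Hence $T_\delta g\le g$, and $T_\delta g\to g$ pointwise. Put $\omega_\delta=(g-T_\delta g)/\delta\ge0$ for $\delta>0$.

The function $I_\delta$ is concave with right derivative $-a_\delta$, and $I_\delta(x)=I_0(x)$ whenever $a(x)\ge\delta$. If $a(x)<\delta$, we can compare the values of $Z(y)-xy$ at $y=\delta$ and at $y=a(x)$. It follows that for every $x$,
\begin{align}\label{eq:minimizers}
\int_{x}^\infty(a_\delta-a)=I_\delta(x)-I_0(x)\le\int_0^\delta(Y_y-x)^+\,dy.
\end{align}
We have $\delta\,\omega_\delta(v)\le\sum_ks_k\,\E(a_\delta-a)(z_k-v)$. Integrate in $v$, and use $z_k\ge0$ and \eqref{eq:minimizers}. For every $x\in\R$ this gives
\begin{align*}
\int_{-\infty}^{x}\omega_\delta(v)\,dv\le\frac q\delta\int_0^\delta\E(Y_y+x)^+\,dy\le qx^++q\sup_{y\le\delta}\E|Y_y|.
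\end{align*}
The last term tends to $0$ with $\delta$. Thus, along a sequence $\delta\downarrow0$, the measures $\omega_\delta(v)\,dv$ converge vaguely and as tempered distributions to a positive measure $\omega$ on $[0,\infty)$. It satisfies $\omega([0,x])\le qx$ for $x\ge0$. The function $W(\zeta)=\int e^{-i\zeta v}\,\omega(dv)$ therefore obeys the first bound in \eqref{eq:Wbounds}.

Let $\gamma(\xi)=\int e^{-i\xi v}\,dg(v)$. The distribution $\omega_\delta'$ has Fourier transform $\delta^{-1}(1-e^{-\delta(q+\Psi)})\gamma$, so $\omega'$ has Fourier transform $(q+\Psi)\gamma$. Let $\theta(v)=\frac12v^2e^{-v}\mathbf 1_{v>0}$. Then $\omega'*\theta$ is supported in $[0,\infty)$, and its Fourier transform is
\begin{align*}
\frac{q+\Psi(\xi)}{(1+i\xi)^3}\;\gamma(\xi).
\end{align*}
By \eqref{eq:levybounds}, the first factor and its derivative are square integrable. So this factor is the transform of an integrable function. Since $dg$ is a probability measure, $\omega'*\theta$ is an integrable function as well. Its transform $i\zeta W(\zeta)/(1+i\zeta)^3$ is thus bounded and continuous on $\overline{\CC_-}$, with the boundary values displayed above. This proves (a).

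(b) Suppose that $\tau<\infty$ and $x\ge0$. For $y\le\tau$ we have $Z(y)-xy\ge Z(\tau)-x\tau$. Hence $a(x)$ equals $\tau$ plus the value of $a(x)$ for the shifted path $Y_{\tau+\cdot}$. The strong Markov property gives
\begin{align*}
g-h=H_qg.
\end{align*}
This function is integrable. Indeed, for $v\ge0$ it is at most $\PP(M_q>v)$. For $v<0$ it equals $g(v)$, and $Y_{a(x)}\ge x$ gives
\begin{align*}
g(v)\le\PP\big(a(|v|)<\ee_q\big)\le\PP\Big(\sup_{y\le\ee_q}Y_y\ge|v|\Big).
\end{align*}
The functions $U_q\omega_\delta=\delta^{-1}\int_0^\delta T_yg\,dy$ are at most $g$ and converge to $g$ at every point. By dominated convergence, $H_qU_q\omega_\delta\to H_qg$ in $L^1$. The Fourier transforms then converge uniformly, and they lie in $\cB_q$ by Lemma \ref{lem:key}. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take any pair $g,h$ as in \eqref{eq:gh}, with $W$ from Lemma \ref{lem:gh}. Lemma \ref{lem:cauchy}(b) applies to $V=F_q'\hat h$, by \eqref{eq:Fbounds} and the bound $|\hat h(\zeta)|\le1/|\zeta|$. It also applies to $V=W$, by \eqref{eq:Fbounds}, \eqref{eq:koebe} and \eqref{eq:Wbounds}. Lemma \ref{lem:cauchy}(a) with $b=\hat g-\hat h$ allows us to exchange $\hat g$ and $\hat h$ in both integrals. We obtain
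\begin{align}\label{eq:inversion}
W=F_q'\;\cC_q\big[(q+\Psi)\hat h\big],\qquad \hat h=\cC_q\big[F_q'\,\hat g\big]\qquad\text{in }\CC_-.
\end{align}

Let $g_j,h_j$ be the pair attached to $S_j=\sum_{k\ge j}s_k\,a(x_k-x_j)$, whose weights add up to $q_j$. We show by downward induction that $K_j=\hat h_j$, and that $W_j$ is the function $W$ attached to $g_j$.

Suppose that $v$ is not an atom of $M_0$. Then $\PP_v$-almost surely on $\{\tau=\infty\}$ we have $Z(y)>0$ for all $y>0$, and so $a(0)=0$. Thus, for all but countably many $v$,
\begin{align}\label{eq:drop}
h_j(v)=\E_v\Big[\exp\Big(-\sum_{k>j}s_k\,a(x_k-x_j)\Big);\tau=\infty\Big].
\end{align}
For $j=n$ the right side is $\PP(M_0\le v)$, so $\hat h_n=1/F_0=K_n$ by Proposition \ref{prop:F}.

Assume that $K_j=\hat h_j$. The first identity in \eqref{eq:inversion} shows that \eqref{eq:recW} is the function $W$ attached to $g_j$. In particular, $W_j=(q_j+\Psi)\hat g_j$ on $\R\setminus\{0\}$. If $j\ge2$, consider the pair $g,h$ attached to $\sum_{k\ge j}s_k\,a(x_k-x_{j-1})$. Its weights again add up to $q_j$. We have $g(v)=g_j(v-x_j+x_{j-1})$, and $h=h_{j-1}$ almost everywhere by \eqref{eq:drop}. The second identity in \eqref{eq:inversion} shows that \eqref{eq:recK} equals $\hat h_{j-1}$. This completes the induction.

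Finally, $G(v)=g_1(v-x_1)$, which gives \eqref{eq:main}.
\end{proof}

\section{Solution of the equation \eqref{eq:beltrami}}\label{sec:welding}

Equation \eqref{eq:beltrami} is in general not uniformly elliptic at infinity, so the usual existence theorem does not give a homeomorphism onto $\CC$. We construct one from Lemma \ref{lem:key}, and then prove that lemma.

\begin{proof}[Proof of Proposition \ref{prop:F}]
For $\lambda>0$ choose a smooth function $p$ with $p(v)=e^{\lambda v}$ for $v\le0$ and $p(v)=0$ for $v\ge1$. Let $\mathcal A$ be the generator of $Y$, and put $k=(q-\mathcal A)p$. Then $k$ is bounded and $U_qk=p$. Since $Y$ has finite mean, $|k|$ and $U_q|k|$ are integrable against $1+|v|$. Because $Y_\tau\le0$, we have
\begin{align*}
\ell_\lambda(v):=H_qU_qk(v)=\E_v\big[e^{-q\tau+\lambda Y_\tau};\tau<\infty\big],\qquad 0\le \ell_\lambda\le U_q|k|.
\end{align*}
As $\ell_\lambda(v)=e^{\lambda v}$ for $v<0$, the transform $\hat\ell_\lambda$ extends to $\overline{\CC_-}$ as
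\begin{align}\label{eq:P}
P_\lambda(\zeta)=\frac1{\lambda-i\zeta}+\int_0^\infty e^{-i\zeta v}\ell_\lambda(v)\,dv.
\end{align}
This function is $C^1$ apart from a simple pole at $-i\lambda$. It tends to $0$ at infinity by the Riemann--Lebesgue lemma. Extend it to $\overline{\CC_+}$ using Lemma \ref{lem:key}. By the remark after \eqref{eq:PL}, it tends to $0$ there too. So $P_\lambda$ solves \eqref{eq:beltrami} on $\CC\setminus\{-i\lambda\}$, and it is a continuous map of the Riemann sphere to itself with $P_\lambda(\infty)=0$.

We claim that $P_1$ is a homeomorphism of the sphere. Apply (S1) on large discs. It shows that on $\CC$ the map $P_1$ is open, has discrete level sets, and has positive local degree at each point. The value $\infty$ is taken once, at a simple pole, so $P_1$ has degree one. Hence every nonzero value is taken exactly once. Suppose that $P_1$ vanishes at a point of $\CC$. Then all small values are taken in a bounded neighborhood of this point. But some small nonzero values are also taken near infinity, a contradiction. This proves the claim.

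Therefore $F=1/P_1-1/P_1(0)$ is a homeomorphic solution on $\CC$. It is $C^1$ on each closed half-plane, and $F(0)=0$. By (S2), $P_\lambda\circ F^{-1}$ is meromorphic on $\CC$. It has one simple pole and vanishes at infinity, so
\begin{align*}
P_\lambda=\frac{c_\lambda}{F-F(-i\lambda)}
\end{align*}
for some constant $c_\lambda$. As $\lambda\downarrow0$, the function $\ell_\lambda(v)$ increases to $\PP(M_q>v)$. By \eqref{eq:P},
\[
P_\lambda(\zeta)\to-\frac{\E e^{-i\zeta M_q}}{i\zeta},\qquad \zeta\in\overline{\CC_-}\setminus\{0\}.
\]
Taking $\zeta=-i$ shows that $c_\lambda$ has a finite nonzero limit. Thus a constant multiple $F_q$ of $F$ satisfies \eqref{eq:Fformula}, and hence has the required normalization.

By (S2), any other homeomorphic solution is an injective entire function of $F_q$. It is therefore an affine function of $F_q$, which proves uniqueness. The statement about $F_0$ follows since $M_q\to M_0$ in law.
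\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Let $Q_y=Z(y)-\min_{s\le y}Z(s)$. This process is locally Lipschitz, with $Q_0=0$ and $Q_y'=Y_y\mathbf 1_{Q_y>0}$ for almost every $y$. For $v\in\R$ and $\eta\ge0$ set
\begin{align*}
B_v(\xi+i\eta)=\int_0^\infty e^{-qy}\,\E_v\big[e^{i\xi Y_y}J(\eta,Q_y);\,Q_y>0\big]\,dy.
\end{align*}
By \eqref{eq:levybounds}, both $\E_v|Y_y|$ and $\E_vQ_y$ are at most $C(1+|v|)(1+y)^2$. Together with \eqref{eq:bessel}, this shows that $B_v$ is $C^1$ on $\overline{\CC_+}$, with
\begin{align}\label{eq:Bbounds}
|B_v|\le B_v(0),\qquad |\nabla B_v|\le C(1+|v|).
\end{align}

We first show that $B_v$ is $q$-holomorphic. The process $N_y=e^{i\xi Y_y+y\Psi(\xi)}$ is a martingale. The process $A_y=e^{-y(q+\Psi(\xi))}\partial_\eta J(\eta,Q_y)$ is adapted and absolutely continuous, with $A_0=0$. By Fubini's theorem, $\E_vN_LA_L=\int_0^L\E_vN_yA_y'\,dy$. In view of \eqref{eq:bessel}, this reads
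\begin{multline*}
e^{-qL}\,\E_v\big[e^{i\xi Y_L}\partial_\eta J(\eta,Q_L)\big]\\
=-\int_0^Le^{-qy}\,\E_v\Big[e^{i\xi Y_y}\Big((q+\Psi(\xi))\,\partial_\eta J(\eta,Q_y)+Y_y\,J(\eta,Q_y)\Big);\,Q_y>0\Big]dy.
\end{multline*}
Letting $L\to\infty$ gives $0=-(q+\Psi)\,\partial_\eta B_v+i\,\partial_\xi B_v$. This is the second equation in \eqref{eq:beltrami}.

Next we reverse the path. Fix $y>0$. Under the measure $\int\PP_v\,dv$, the path $Y_s^*=-Y_{(y-s)-}$, $0\le s\le y$, has the same law as $Y$ on $[0,y]$. (Here $Y_{0-}=Y_0$.) This follows from the duality lemma for L\'evy processes \cite[Chapter II]{BerBook} and the translation invariance of Lebesgue measure. The variable $Q_y$ computed from $Y^*$ equals $-\min_{s\le y}Z(s)$, which is positive exactly when $\tau<y$. The strong Markov property gives
\[
H_qU_qk(v)=\int_0^\infty e^{-qy}\,\E_v[k(Y_y);\tau<y]\,dy.
\]
Therefore, first for nonnegative $\varphi$ and $k$,
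\begin{align}\label{eq:reversal}
\int_\R\varphi(v)\,H_qU_qk(v)\,dv=\int_\R k(-v)\int_0^\infty e^{-qy}\,\E_v\big[\varphi(-Y_y);Q_y>0\big]\,dy\,dv.
\end{align}
With $\varphi=1$ and $|k|$ in place of $k$, we get $\int|k(-v)|B_v(0)\,dv<\infty$. So \eqref{eq:reversal} holds for our $k$ and all bounded measurable $\varphi$. Taking $\varphi(v)=e^{-i\xi v}$, we see that the Fourier transform of $H_qU_qk$ is the restriction to $\R$ of
\begin{align*}
\int_\R k(-v)\,B_v\,dv.
\end{align*}
By \eqref{eq:Bbounds}, this integral is bounded and $q$-holomorphic. It is $C^1$ on $\overline{\CC_+}$ when $(1+|v|)|k(v)|$ is integrable.
\end{proof}

\section{Jumps of one sign}\label{sec:onesided}

\begin{proof}[Proof of Proposition \ref{prop:onesided}]
(a) Since $\Psi(-\xi)=\overline{\Psi(\xi)}$, the function $\overline{F_q(-\bar\zeta)}$ is also a normalized homeomorphic solution of \eqref{eq:beltrami}. So it equals $F_q$. It follows that $F_q$ is real exactly on the imaginary axis, and that it maps the right half-plane onto $\CC_+$.

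As $Y$ has no negative jumps and is not a subordinator, $-\inf_{y\le\ee_q}Y_y$ is exponential with some rate $\beta>0$. The Wiener--Hopf factorization \cite[Chapters VI--VII]{BerBook} reads
\begin{align*}
\frac{q}{q+\Psi(\zeta)}=\frac{\beta}{\beta+i\zeta}\;\E\exp\Big(i\zeta\sup_{y\le\ee_q}Y_y\Big),\qquad\zeta\in\overline{\CC_+}\setminus\{i\beta\}.
\end{align*}
Hence the vector field $i/(q+\Psi)$ is $C^1$ and bounded on $\overline{\CC_+}$ outside any neighborhood of $i\beta$. On $\R$ it points into $\CC_+$.

For $\xi>0$, let $\Lambda(\xi+i\eta)$ be the position at time $\eta$ of the trajectory started from $\xi$. Let $\tilde\phi$ be the holomorphic primitive of $q+\Psi$ with $\tilde\phi(0)=0$. Then $\tilde\phi\circ\Lambda=\phi_q$, so $\Re\tilde\phi$ is a positive constant along each trajectory. On the imaginary axis $\Re\tilde\phi$ vanishes. Each trajectory therefore stays in the first quadrant and away from $i\beta$, and it exists for all $\eta\ge0$. The map $\Lambda$ is injective because $\phi_q$ is.

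Extend $\Lambda$ by the identity to the fourth quadrant. It becomes a homeomorphism of the right half-plane onto $D_q$. The bijection $F_q\circ\Lambda^{-1}:D_q\to\CC_+$ equals $F_q$ below the real axis, and is a holomorphic function of $\tilde\phi$ above it. Being continuous, it is holomorphic in $D_q$.

(b) Now $\Psi$ extends holomorphically to $\CC_-$, with $|\Psi(\zeta)|\le C(1+|\zeta|)^2$ and $\Psi(-i\lambda)=-\psi(\lambda)$. Put $V=(q+\Psi)/F_0$ and $W=F_q'\,\cC_q[V]$. By the proof of Theorem \ref{thm:main}, $W$ is the function that Lemma \ref{lem:gh} attaches to $g(v)=\E e^{-qa(-v)}$.

Formula \eqref{eq:residue} holds for this $V$, since its derivation did not use the assumption on $\Delta_R$. Its last term is $(1-F_q(\zeta_0)/r)^{-3}$ times a polynomial of degree at most two in $F_q(\zeta_0)$. Letting $r\to\infty$, we find that $(W-V)/F_q'$ is a polynomial in $F_q$.

On the negative imaginary axis we have $|F_q'|\ge1$ and $f_q(\lambda)\ge\lambda$. Also,
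\begin{align*}
|W(-i\lambda)|\le\frac q\lambda,\qquad |V(-i\lambda)|\le\frac{q+\psi(\lambda)}{\lambda}\,\E e^{-\lambda M_0}.
\end{align*}
The last expression is $o(\lambda)$ as $\lambda\to\infty$. If $Y$ has no Gaussian part, this is because $\psi(\lambda)=o(\lambda^2)$. Otherwise $y^{-3/2}Z(y)$ has a centered nondegenerate Gaussian limit in law as $y\downarrow0$, so $M_0>0$ almost surely by Blumenthal's law. The polynomial is therefore constant, and
\begin{align}\label{eq:Wneg}
W(-i\lambda)=\frac{q-\psi(\lambda)}{f_0(\lambda)}+c\,f_q'(\lambda)
\end{align}
for some $c$. Dividing by $f_q'(\lambda)$ and letting $\lambda\to\infty$ identifies $c$ with the limit in \eqref{eq:a0}.

The process $Y$ reaches each level $x\ge0$ without overshoot, and $Z(y)-xy$ decreases until then. The passage time has Laplace transform $e^{-x\Phi(q)}$, so $g(-x)=g(0)e^{-x\Phi(q)}$. Comparing boundary values, we get
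\begin{align*}
W(-i\lambda)=(q-\psi(\lambda))\Big(\frac{g(0)}{\Phi(q)-\lambda}+\int_0^\infty e^{-\lambda v}g(v)\,dv\Big).
\end{align*}
At $\lambda=\Phi(q)$, this and \eqref{eq:Wneg} give $g(0)\,\psi'(\Phi(q))=c\,f_q'(\Phi(q))$. This proves \eqref{eq:a0}.
\end{proof}

As a check, let $X$ be standard Brownian motion and $t=1$, so that $\psi(\lambda)=\lambda+\lambda^2/2$. With $\alpha=\sqrt{1+2q}$, put
\begin{align*}
P(\zeta)=(1+i\zeta-\alpha)\sqrt{1+i\zeta+2\alpha},\qquad\zeta\in\overline{\CC_-}.
\end{align*}
Differentiation shows that $P^2=P(0)^2-6i\phi_q$ on $\R$, and $P(0)<0$. Hence $-(P(0)^2-6i\phi_q)^{1/2}$ extends $P$ to a solution of \eqref{eq:beltrami} on $\CC$. This solution tends to infinity and has a single, simple zero. By (S2) it is an affine function of $F_q$. Normalizing and letting $q\downarrow0$, we get $f_0(\lambda)=\lambda\sqrt{1+\lambda/3}$. Since $\Phi(q)=\alpha-1$, formula \eqref{eq:a0} becomes
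\begin{align*}
\E e^{-qa(x)}=e^{-x(\alpha-1)}\,\frac{\sqrt{3\alpha}}{\alpha}\cdot\frac1{\sqrt3}=(1+2q)^{-1/4}\,e^{-x(\sqrt{1+2q}-1)}.
\end{align*}
This is the known Brownian answer, in which $a(0)$ has a gamma law of index $1/4$; see \cite{Ber98}.

\end{document}
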